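# Limits of the imaginary gauge: lasing threshold and wave transport in long disordered cavity arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uniform gain shifts the spectrum of a cavity array rigidly, yet it changes the steady-state transport, as Komis *et al.* showed numerically for short disordered arrays. We determine the range and the effect of this control in long arrays with complex on-site box disorder of any strength. The lasing threshold of $N$ cavities exceeds its infinite-size value by $\exp[-\sqrt{2\Lambda\ln N}+a(2\Lambda\ln N)^{1/6}+O(\ln\ln N)]$, with explicit constants $\Lambda$ and $a$. At a fixed drive frequency the field decays exponentially for every gain up to the threshold. The gain lowers the decay rate, but never below an explicit positive bound. When the drive is tuned to the first lasing mode, a vanishing window of gain changes the transport by an exponentially large factor. The normalized logarithm of the transport ratio then becomes uniformly distributed on $[-1,1]$. All results are proved.

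## I. Introduction

Disorder localizes waves in one dimension [1]. When gain and loss are also random, localized modes no longer preclude transport, and wave packets move by jumps [2,3]. Driven resonators add another possibility. A gain applied equally to all cavities is a trivial factor in an initial value problem, but it reshapes the steady state under continuous excitation [4].

Komis, Makris, Busch and El-Ganainy [5] brought this effect to disordered arrays. Their simulations of up to 101 cavities show that uniform gain tunes the ratio $\eta$ of the powers in the first and last cavities, while all level spacings stay fixed. Near the lasing threshold they find $\eta$ close to one, and $\eta<1$ in some samples. How much gain a long array tolerates, and what transport that gain can produce, were left undetermined.

Decay at a fixed complex frequency is described by a Lyapunov exponent [6,7], whose weak-disorder expansion for this model was recently obtained in Ref. [8]. This does not locate the threshold, which is set by the single least damped mode. Such modes belong to Lifshitz tails [9]. For imaginary potentials they have been studied by optimal-fluctuation arguments [10,11], for binary losses [12], and by perturbation theory, which gives a linear tail for strong box disorder [13]. Log-normal tails are familiar from anomalously localized states [14], and rare resonators underlie the theory of random lasing thresholds in Ref. [15]. To our knowledge, the asymptotics of the least damped mode has not been determined for complex box disorder.

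In this work we obtain that asymptotics, with two sharp terms (Theorem 1). We then establish the transport law on the whole interval of admissible gain, including the final part where some cavities already amplify (Theorem 2). Finally, we find the limiting distribution of the transport at resonance (Theorem 3).

## II. Physical model of coupled cavities

We use the array of Ref. [5] with diagonal disorder, unit coupling and zero bare frequency. Cavity $n$ has the complex frequency
$$\epsilon_n-i\gamma_c+ig-i\gamma_w(\delta_{n1}+\delta_{nN}).$$
Here $\gamma_c$ is the intrinsic loss, $g$ the uniform gain and $\gamma_w>0$ the loss into the ports. The real and imaginary parts of the $\epsilon_n$ are independent and uniform on centered intervals of widths $W>0$ and $W_I>0$.

Put $v_n=\operatorname{Re}\epsilon_n$ and $d_n=W_I/2-\operatorname{Im}\epsilon_n$, so that $d_n$ is uniform on $[0,W_I]$. The Hamiltonian is $H=A+i(g-g_\infty)$, where
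$$g_\infty=\gamma_c-\frac{W_I}{2},\qquad (A\phi)_n=\phi_{n+1}+\phi_{n-1}+V_n\phi_n,\qquad V_n=v_n-i\tilde d_n,$$
and $\tilde d_n=d_n+\gamma_w(\delta_{n1}+\delta_{nN})$. Vectors vanish outside $[1,N]$.

An eigenvalue $\lambda=E-i\mu$ of $A$ with eigenvector $\phi$ satisfies $|E|\le 2+W/2$ and the power balance
$$\sum_n\tilde d_n|\phi_n|^2=\mu\|\phi\|^2. \tag{1}$$
Let $\lambda_*=E_*-i\Delta_N$ be the eigenvalue with the smallest $\mu$, with ties broken by any fixed rule. The lasing threshold is
$$g_{\rm th}=g_\infty+\Delta_N .$$

For $g<g_{\rm th}$, a drive of frequency $\omega$ at the left port produces the steady state
$$\psi\propto(z-A)^{-1}|1\rangle,\qquad z=\omega+i(g_\infty-g).$$
For an interval $I$, let $A_I$ be the restriction of $A$ to $I$ and let $D_I(z)=\det(z-A_I)$, with $D_\emptyset=1$. Solving from the right end gives
$$\frac{\psi_n}{\psi_N}=D_{[n+1,N]}(z),\qquad \eta\equiv\left|\frac{\psi_1}{\psi_N}\right|^2=|D_{[2,N]}(z)|^2. \tag{2}$$

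Throughout, "with high probability" means with probability tending to one as $N\to\infty$ at fixed disorder strengths. The positive constants $c,C$ may depend on $W,W_I,\gamma_w$ and may change from line to line.

## III. Spectral analysis of the disordered arrays

Define
$$\cosh\Lambda=1+\frac W2,\qquad k_*(\ell)=\left(\frac{2\pi\Lambda^2\sinh\Lambda}{\ell}\right)^{1/3},\qquad a=\frac32\left(\frac{\pi^2\Lambda}{2\sinh\Lambda}\right)^{1/3}.$$

**Theorem 1 (range of the gain).** Let $\ell_0=\sqrt{2\Lambda\ln N}$. There is a constant $C$ such that, with high probability,
$$\left|\ln(g_{\rm th}-g_\infty)+\ell_0-a\,\ell_0^{1/3}\right|\le C\ln\ell_0 . \tag{3}$$
Moreover, $(2+W/2-|E_*|)/k_*(\ell_0)^2\to1$ in probability.

The mechanism is a resonator assembled by the disorder. By Eq. (1), a damping $\mu\le e^{-\ell}$ requires very small losses wherever the mode is large. The cheapest arrangement is a well with $v_n\approx W/2$, enclosed by two barriers with $v_n\approx-W/2$. A well of width $\pi/k$ costs $\pi\ell/k$ in log-probability. The barriers, in which the mode decays at the rate $\Lambda-k^2/(2\sinh\Lambda)$, cost $\ell^2/(2\Lambda)+\ell^2k^2/(4\Lambda^2\sinh\Lambda)$. The total is smallest at $k=k_*$, where it equals
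$$S(\ell)=\frac{\ell^2}{2\Lambda}+\frac{3\pi\ell}{2k_*(\ell)}=\frac{\ell^2}{2\Lambda}+\frac a\Lambda\,\ell^{4/3}.$$

Appendix A proves that no other arrangement is cheaper. Appendix B proves that this one produces a true eigenvalue of the non-normal matrix $A$. The precise statements follow.

**Proposition 1.** For large $\ell$ and all $N\geq2$,
$$\mathbb P(\Delta_N\le e^{-\ell})\le N e^{-S(\ell)+C\ell\ln\ell}.$$
For each $\varepsilon>0$, the bound gains a factor $\exp(-c_\varepsilon\ell^{4/3})$ if only eigenvalues with $|(2+W/2-|E|)/k_*^2-1|>\varepsilon$ are counted.

**Proposition 2.** As $\ell\to\infty$, uniformly in $N\ge\ell^2$,
$$\mathbb P(\Delta_N> e^{-\ell})\le\exp\!\left(-Ne^{-S(\ell)-C\ell\ln\ell}\right)+o(1).$$

*Proof of Theorem 1.* Put $\ell_\pm=\ell_0-a\ell_0^{1/3}\pm C_1\ln\ell_0$. Then
$$S(\ell_\pm)=\ln N\pm(C_1/\Lambda+o(1))\,\ell_0\ln\ell_0.$$
For large $C_1$, the two propositions give $e^{-\ell_+}<\Delta_N\le e^{-\ell_-}$ with high probability. The second part of Proposition 1 at $\ell=\ell_-$ locates $E_*$, because $\ell^{4/3}\gg\ell\ln\ell$. ∎

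The limit $g_\infty$ depends only on the imaginary disorder, while both terms of Eq. (3) depend only on the real disorder. The approach to the limit is slower than any power of $N$. By comparison, a linear tail and the extreme-value estimate of Ref. [13] would give $\Delta_N\sim N^{-1/2}$.

## IV. Wave transport in driven-disordered arrays

For $\operatorname{Im}z>0$, define the Lyapunov exponent
$$L(z)=\lim_{N\to\infty}\frac1N\,\mathbb E\ln|D_{[1,N]}(z)|.$$
Appendix C shows that $L$ exists, is even in $\operatorname{Re}z$, and extends continuously to the real axis. For $\operatorname{Im}z<0$ we set $L(z)=L(\operatorname{Re}z)$.

**Theorem 2 (fixed drive frequency).** Fix $\omega$, $g_0<g_\infty$ and $\varepsilon>0$. With high probability,
$$\Big|\ln|\psi_n/\psi_1|+(n-1)L(z)\Big|\le\varepsilon N \tag{4}$$
simultaneously for all $n$ and all $g\in[g_0,g_{\rm th})$. For $g\le g_\infty-1/N$ this also holds simultaneously for all $\omega$ in a bounded interval. The rate $L$ is strictly decreasing in $g$ for $g\le g_\infty$, and there
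$$2\sinh L\ \ge\ \exp\mathbb E\ln(g_\infty-g+d_1)\ \ge\ W_I/e . \tag{5}$$

For fixed $g<g_\infty$, exponential decay is the standard transfer-matrix behavior. The point of Eq. (4) is that it holds all the way to the random threshold. Thus $\ln\eta=2NL+o(N)$, and the gain sweeps $L$ monotonically down to a floor of at least
$$L_0=\operatorname{arcsinh}\frac{W_I}{2e}>0.$$
The approach to $\eta\approx1$ found in Ref. [5] therefore cannot persist in long disordered arrays. For the values $\gamma_c=W=W_I=0.1$ used there, the threshold tends to $0.05$, half of its clean value, and $\ln\eta\ge0.036\,N$ up to threshold with high probability.

The outcome is different if the drive frequency is adapted to the sample.

**Theorem 3 (drive at the lasing frequency).** Let $\omega=E_*$ and $L_*=L(2+W/2)$. Let $m$ be the first site at which the lasing mode has maximal modulus, and let $\eta_{\rm th}=\lim_{g\uparrow g_{\rm th}}\eta$. Then, in probability,
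$$\frac{\ln\eta|_{g=g_\infty-1/N}}{2NL_*}\to1,\qquad \frac{\ln\eta_{\rm th}}{2NL_*}-\Big(1-\frac{2m}N\Big)\to0 ,$$
and $m/N$ converges in law to the uniform distribution on $[0,1]$. Hence $\ln\eta_{\rm th}/(2NL_*)$ converges in law to the uniform distribution on $[-1,1]$.

The proof is in Appendix D. Across a gain window of width $\Delta_N+1/N\to0$, the transport ratio drops by the factor $e^{-4mL_*+o(N)}$. In asymptotically half of the samples, the far cavity then holds exponentially more power than the driven one. No eigenvalue spacing changes in the process.

## V. Conclusions

We have determined how far uniform gain can be raised in a long array with complex on-site disorder, and what it does to the transport. At a fixed frequency it tunes the decay length within a finite range. At the lasing frequency it can reverse the power imbalance by an exponential factor, with an explicit limit law. These results turn the effect observed in Ref. [5] into exact asymptotic statements.

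The expansion (3) is in powers of $(\ln N)^{1/6}$ and its error constant is not estimated, so it is not a numerical prediction for arrays of tens of cavities. Coupling disorder and higher dimensions are not treated here.

## Appendix A: Upper bound on the probability of a long-lived mode

Let $\delta=e^{-\ell}$, and let $\phi$ be an eigenvector with $\mu\le\delta$. We show that a long list of the $d_n$ must be small. The map $\phi_n\mapsto(-1)^n\bar\phi_n$, $v_n\mapsto-v_n$ reverses $E$ and preserves $\mu$, $|\phi_n|$ and $d_n$. We may therefore assume $E\ge0$. With $x=2+W/2-E$ and $a_n=E-v_n\in[2-x,\,2+W-x]$,
$$\phi_{n+1}+\phi_{n-1}=\big(a_n+i(\tilde d_n-\mu)\big)\phi_n . \tag{A1}$$

### 1. A center

Put $R=\ell^2$ and
$$Q_j=\frac1{(2R+2)\delta}\sum_n e^{-|n-j|/R}\,\tilde d_n|\phi_n|^2 .$$
Since $\sum_je^{-|j|/R}\le2R+1$, Eq. (1) gives
$$\sum_{j=1}^N(|\phi_j|^2-Q_j)\ge\frac{\|\phi\|^2}{2R+2}. \tag{A2}$$
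Let $\hat m$ maximize the summand, and normalize $|\phi_{\hat m}|=1$. Then $Q_{\hat m}<1$. Maximality and $Q_{\hat m\pm1}\le e^{1/R}Q_{\hat m}$ give $|\phi_{\hat m\pm1}|^2\le e^{1/R}$. Hence
$$|\phi_{\hat m\pm1}|\le1+1/R,\qquad \tilde d_n|\phi_n|^2\le6\ell^2\delta\quad\text{for }|n-\hat m|\le R. \tag{A3}$$

### 2. A plateau

Let $k_p=\pi/(2p+2)$, $x_p=2-2\cos k_p$ and $P=\lfloor\ell^{2/5}\rfloor$. Let $p$ be the largest integer in $[1,P]$ with $x\le x_p$, and set $p=0$ if there is none. We claim that
$$|\phi_{\hat m+j}|\ge1/\ell\quad\text{for }|j|\le p. \tag{A4}$$

For $p\ge1$, write $k=k_p$. Multiplying Eq. (A1) by $\bar\phi_n$ and taking real parts gives
$$|\phi_{n+1}|+|\phi_{n-1}|\ge2\cos k\,|\phi_n|.$$
This also holds outside the chain. With Eq. (A3) it gives $|\phi_{\hat m\pm1}|\ge2\cos k-1-1/R$. The kernel $\sin(kj)/\sin k$ lies in $[0,j]$ for $0\le j\le p$, so variation of constants yields
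$$|\phi_{\hat m\pm j}|\ge\frac{\cos k(j+\frac12)}{\cos(k/2)}-\frac jR\ge\frac1{2p+2}-\frac pR\ge\frac1\ell .$$
This proves the claim. By Eq. (A3), all $2p+1$ plateau sites have $\tilde d_n\le6\ell^4\delta$. In particular, none of them is a port.

### 3. The fastest possible decay

Define $\Lambda_P=\Lambda$ and, for $p<P$,
$$2\cosh\Lambda_p=2+W-\min(x_{p+1},W/2).$$
The upper end $a_+=2+W-x$ of the range of $a_n$ is at most $2\cosh\Lambda_p$. There is a $\beta\in[0,2/\cosh\Lambda_p]$ such that, for all $n$,
$$|a_n-\beta|\le w(\beta):=\sinh\Lambda_p\sqrt{4-\beta^2}. \tag{A5}$$
Indeed, on that interval $w\ge2(\cosh\Lambda_p-1)\ge W/2$, and $\beta+w$ runs continuously from $2\sinh\Lambda_p$ to $2\cosh\Lambda_p$. If $a_+\ge2\sinh\Lambda_p$, choose $\beta+w=a_+$. Otherwise choose $\beta=0$, using $|a_n|\le a_+$ for $E\ge0$.

For $X_n=(\phi_{n-1},\phi_n)$ use the norm
$$\|X_n\|^2=|\phi_{n-1}|^2+|\phi_n|^2-\beta\operatorname{Re}(\bar\phi_{n-1}\phi_n)=|\phi_{n-1}-\tfrac\beta2\phi_n|^2+s^2|\phi_n|^2,$$
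where $s^2=1-\beta^2/4$. It is uniformly equivalent to the Euclidean norm, because $\beta\le2/(1+W/4)$. If the term $i(\tilde d_n-\mu)\phi_n$ in Eq. (A1) is omitted, the next pair has squared norm
$$|\phi_{n-1}-\tfrac\beta2\phi_n-(a_n-\beta)\phi_n|^2+s^2|\phi_n|^2 .$$
This is a shear with parameter $|a_n-\beta|/s\le2\sinh\Lambda_p$, so its smallest singular value is at least $e^{-\Lambda_p}$. By Eq. (A3), the omitted term is at most $C\|X_n\|/\ell$ as long as $|n-\hat m|\le R$ and $\|X_n\|\ge\ell^2\sqrt\delta$.

Call $n$ a *node* if $|\phi_n|\le\|X_n\|/\ell$. At a node the shear changes the norm by at most $C\|X_n\|/\ell$. Under the two conditions just stated, we obtain
$$\|X_{n+1}\|\ge(1-C/\ell)\,\|X_n\|\times\begin{cases}1&\text{at a node},\\ e^{-\Lambda_p}&\text{otherwise}.\end{cases} \tag{A6}$$
After a node, Eq. (A1) gives $|\phi_{n+1}|\ge c\|X_n\|\ge c'\|X_{n+1}\|$. Two nodes are therefore never adjacent.

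Move to the right from $n=\hat m+p+1$, where $\|X_n\|\ge c/\ell$. Put $q=\lfloor(\ell-8\ln\ell)/(2\Lambda_p)\rfloor$. The first $q+1$ non-nodes $n_0<\dots<n_q$ occur within $2q+2=O(\ell)$ steps. By induction with Eq. (A6), the norm stays above $c\ell^3\sqrt\delta$ up to $n_q$, and $\|X_{n_i}\|\ge c\ell^{-1}e^{-\Lambda_pi}$.

The port is not reached during this walk. If it were, Eq. (A3) would give $|\phi_N|\le C\ell\sqrt\delta$. Then $N$ would be a node, and $\phi_{N+1}\ne0$, which is false.

Equation (A3) now yields
$$d_{n_i}\le C\ell^6\delta\,e^{2\Lambda_pi},\qquad 0\le i\le q .$$
The same argument applies to the left of the plateau.

### 4. Counting

Given $\hat m$ and $p$, there are at most $e^{C\ell}$ patterns of nodes. Each pattern constrains distinct, hence independent, variables $d_n$. Since
$$2\sum_{i=0}^q(\ell-2\Lambda_pi)=\frac{\ell^2}{2\Lambda_p}+O(\ell\ln\ell),$$
the probability that a given pair $(\hat m,p)$ occurs is at most
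$$e^{-S_p+C\ell\ln\ell},\qquad S_p=2p\ell+\frac{\ell^2}{2\Lambda_p}. \tag{A7}$$

For $p=P$ we have $S_p\ge\ell^2/(2\Lambda)+\ell^{7/5}$. For $p<P$, put $k=k_{p+1}$ and note that
$$\Lambda-\Lambda_p\ge\frac{\min(x_{p+1},W/2)}{2\sinh\Lambda}.$$
If $k\ge\ell^{-1/4}$, this gives $S_p\ge\ell^2/(2\Lambda)+c\ell^{3/2}$. Otherwise $x_{p+1}=k^2+O(1/\ell)$, and
$$S_p\ge\frac{\ell^2}{2\Lambda}+\frac{\pi\ell}{k_*}\left(\frac{k_*}k+\frac{k^2}{2k_*^2}\right)-C\ell .$$
The bracket has its unique minimum $3/2$ at $k=k_*$. Summing Eq. (A7) over $\hat m$ and $p$ proves the first part of Proposition 1.

For $1\le p<P$ we have $x_{p+1}<x\le x_p$. Thus $|x/k_*^2-1|>\varepsilon$ forces either one of the first two cases or a ratio $k/k_*$ bounded away from one. Each adds at least $c_\varepsilon\ell^{4/3}$ to the exponent. ∎

## Appendix B: Construction of a long-lived mode

For a non-normal matrix, an approximate eigenvector does not guarantee a nearby eigenvalue. We close this gap with Montel's theorem: meromorphic functions that omit three fixed values form a normal family [16].

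**Lemma 1.** For each $\varepsilon>0$ there is an $\varepsilon'>0$ with the following property. If $F$ is meromorphic on $|w|<4$ and $|F(w)-w|\le\varepsilon'$ on $|w-2i|\le1$, then the values in the disk $|\zeta+2i|\le1$ that $F$ omits have area at most $\varepsilon$.

*Proof.* Otherwise there are functions $F_j$ that converge to $w$ on $|w-2i|\le1$ and omit sets of area greater than $\varepsilon$. Each such set contains three points at mutual distances at least $c(\varepsilon)$. Along a subsequence these points converge. So do the Möbius maps that send them to $0,1,\infty$.

By Montel's theorem, a further subsequence of $F_j$ converges locally uniformly in the spherical metric. The limit equals $w$ by the identity theorem. By Rouché's theorem on $|w|=7/2$, these $F_j$ eventually take every value with $|\zeta|\le3$. This is a contradiction. ∎

### 1. Favorable blocks

Put $\delta=e^{-\ell}$, $\sigma=\delta/4$, $\bar v=W/2-1/\ell$, $p=\lfloor\pi/(2k_*)\rfloor$ and $M=p+\lceil2\ell/\Lambda\rceil$. With $k_p$ as in Appendix A, define $\Lambda'$ by
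$$2\cosh\Lambda'=W+2\cos k_p-3/\ell .$$
Then $\Lambda'=\Lambda-k_*^2/(2\sinh\Lambda)+O(1/\ell)$.

Call a block of interior sites, labeled $j=-M,\dots,M$, *favorable* if:

1. $v_j\ge W/2-1/\ell$ for $1\le|j|\le p$, and $v_j\le-W/2+1/\ell$ for $|j|>p$;
2. $d_j\le\delta\ell^{-4}e^{2\Lambda'(|j|-p)_+}$ for $j\ne0$;
3. $|V_0-\bar v+2i\sigma|\le\sigma$.

The disk in condition 3 lies in the support of $V_0$. Conditions 1 and 3 cost $O(\ell\ln\ell)$ in log-probability. Condition 2 costs at most
$$2p\ell+\frac{\ell^2}{2\Lambda'}+O(\ell\ln\ell)=S(\ell)+O(\ell\ln\ell).$$
The array contains at least $cN/\ell$ disjoint interior blocks. The probability that none is favorable is therefore at most $\exp(-Ne^{-S(\ell)-C\ell\ln\ell})$.

### 2. The lossless block

Consider a favorable block. Let $B$ be its real symmetric matrix, with all losses removed and central potential $\bar v$. Let $E_0$ be the largest eigenvalue of $B$. The trial vector $\cos(k_pj)$, supported on $|j|\le p$, gives
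$$E_0\ge W/2-1/\ell+2\cos k_p .$$

Let $B_+$ be the restriction of $B$ to $[1,M]$, and put $k'=3k_p/2$. For large $\ell$, the positive vector $f_j=\sin(k'\min(j,p+1))$ satisfies $B_+f\le(W/2+2\cos k')f$ componentwise. Hence the largest eigenvalue of $B_+$ is at most $W/2+2\cos k'$. This is below $E_0-2/\ell$, since $k_p^2\asymp\ell^{-2/3}$.

For $|z-E_0|\le\delta$, let $G^0$ and $G$ be the resolvents of this half block without and with its losses. The Hermitian parts of their inverses are at least $1/\ell$, so both resolvents have norm at most $\ell$. In the barrier, $\operatorname{Re}(z-V_j)\ge2\cosh\Lambda'$. The ratios $t_j$ of consecutive entries of the first column of $G$ obey $t_j=1/(z-V_j-t_{j+1})$ with $t_{M+1}=0$. It follows that $|t_j|\le e^{-\Lambda'}$ for $j>p$, and likewise for $G^0$. Therefore
$$|G(j,1)|,\ |G^0(j,1)|\le\ell\,e^{-\Lambda'(j-p)_+}. \tag{B1}$$
The left half is treated identically.

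Let $\Phi_0(z)=z-\Sigma_+^0(z)-\Sigma_-^0(z)$, where $\Sigma^0_+=G^0(1,1)$ and $\Sigma^0_-$ is its left counterpart. The Schur complement at the central site gives $\Phi_0(E_0)=\bar v$. The resolvent bound gives $Z:=\Phi_0'(E_0)\in[1,3\ell^2]$ and $|\Phi_0''|\le C\ell^3$ for $|z-E_0|\le\delta$.

### 3. The full array

Let $\hat G$ be the resolvent of the entire array to the right of the central site. Put $\Sigma_+=\hat G(1,1)$, define $\Sigma_-$ likewise, and let $\Phi=z-\Sigma_+-\Sigma_-$. This rational function does not depend on $V_0$. By the Schur complement, every solution of $\Phi(z)=V_0$ is an eigenvalue of $A$.

Set
$$z=E_0+\sigma w/Z,\qquad F(w)=(\Phi(z)-\bar v)/\sigma,\qquad |w|<4.$$
On $|w-2i|\le1$ we have $\operatorname{Im}z\ge\delta/(12\ell^2)$. Dissipativity then gives $\|\hat G\|\le12\ell^2/\delta$, whatever lies outside the block. The resolvent identity, Eq. (B1) and condition 2 give
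$$|\Sigma_+-G(1,1)|=|G(M,1)|^2\,|\hat G(M+1,M+1)|\le C\ell^4\delta^2,$$
$$|G(1,1)-\Sigma_+^0|\le\sum_{j=1}^Md_j\,|G(j,1)G^0(j,1)|\le C\delta/\ell .$$
Together with Taylor's formula for $\Phi_0$, this shows that $|F(w)-w|\le C/\ell$ on $|w-2i|\le1$.

Now select the first favorable block. Condition on its position and on all variables except its central value $V_0$. Then $(V_0-\bar v)/\sigma$ is uniform on $|\zeta+2i|\le1$. By Lemma 1, $F$ takes this value with probability $1-o(1)$, uniformly in the conditioning. The resulting eigenvalue satisfies $|z-E_0|<\delta$, so its damping is below $\delta$. This proves Proposition 2. ∎

## Appendix C: Transport up to the threshold

### 1. The decay rate

Let $y=\operatorname{Im}z>0$, and let $b$ be the right end of an interval. The ratios $r_n=D_{[n,b]}/D_{[n+1,b]}$ satisfy $r_n=z-V_n-1/r_{n+1}$. Hence
$$\operatorname{Im}r_n=y+\tilde d_n+\frac{\operatorname{Im}r_{n+1}}{|r_{n+1}|^2}.$$
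This shows that $y\le\operatorname{Im}r_n\le|r_n|\le C_z$, and that
$$|r_{n+1}|^2\ge\frac{\operatorname{Im}r_{n+1}}{\operatorname{Im}r_n}\big(1+(y+d_n)|r_{n+1}|\big). \tag{C1}$$
Thus a product of $j$ consecutive $|r_n|^2$ is at least $c_z(1+y^2)^j$.

Two solutions of the recursion differ by $r_n-r_n'=(r_{n+1}-r_{n+1}')/(r_{n+1}r'_{n+1})$. Consequently $r_n$ approaches a stationary sequence $\rho_n$ exponentially fast in $b-n$. The ports affect only the first and last ratios. It follows that
$$\mathbb E\ln|D_I(z)|=|I|L(z)+O_z(1),\qquad L=\mathbb E\ln|\rho_n| .$$

Take logarithms and expectations in Eq. (C1) for $\rho_n$, as in the Kotani–Deift–Simon argument [17]. Jensen's inequality for the convex function $\ln(1+e^t)$ gives
$$2L\ge\ln\big(1+e^{L+\mathbb E\ln(y+d_1)}\big).$$
This is Eq. (5), since $\mathbb E\ln d_1=\ln W_I-1$.

Let $\lambda_k=E_k-i\mu_k$ be the eigenvalues of $A_I$. The derivative
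$$\partial_y\ln|D_I|=\sum_k\frac{y+\mu_k}{|z-\lambda_k|^2}$$
is at least $c|I|y$ on bounded sets. Hence $L$ is strictly increasing in $y$, that is, strictly decreasing in $g$. Also $|\nabla\ln|D_I||\le|I|/y$, so $L$ is locally Lipschitz. Evenness follows from the symmetry $v_n\mapsto-v_n$.

In a basis that triangularizes $A_I$ unitarily, the $\mu_k$ are the diagonal entries of $\operatorname{diag}(\tilde d_n)$. Jensen's inequality therefore gives, for convex decreasing $h$,
$$\sum_kh(\mu_k)\le\sum_{n\in I}h(d_n). \tag{C2}$$
Put $z_\tau=\operatorname{Re}z+i\tau$. For $0<y\le\tau$,
$$1\le\frac{|z_\tau-\lambda_k|}{|z-\lambda_k|}\le1+\frac{4\tau}{\mu_k}. \tag{C3}$$
With Eq. (C2) this gives
$$0\le L(z_\tau)-L(z)\le\chi(\tau):=\mathbb E\ln(1+4\tau/d_1).$$
Since $\chi(\tau)\to0$ as $\tau\to0$, the function $L$ extends continuously to the real axis, and Eq. (5) persists there.

### 2. Uniform estimates

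Fix a large $Y$, on which constants may now depend. Put $K=\lceil N^{1/4}\rceil$, $u=(\ln N)^{-2}$ and $|I|_K=\max(|I|,K)$. Let
$$\Omega=\{z:\ |\operatorname{Re}z|\le Y,\ -u\le\operatorname{Im}z\le Y\}.$$
Call $I$ *off resonance* at $z$ if $z$ is at distance at least $N^{-22}$ from the spectrum of $A_I$.

**Lemma 2.** Fix $\varepsilon>0$. With high probability, for all intervals $I\subset[1,N]$ and all $z\in\Omega$,
$$\ln|D_I(z)|\le|I|L(z)+\varepsilon|I|_K .$$
If $I$ is off resonance at $z$, then also $\ln|D_I(z)|\ge|I|L(z)-\varepsilon|I|_K$.

*Proof.* Fix a small $\tau>0$, and first take $\operatorname{Im}z\ge\tau$. The resolvent has norm at most $1/\tau$, so changing one $V_n$ changes $\ln|D_I|$ by at most $\ln(1+C/\tau)$. McDiarmid's bounded-difference inequality [18] bounds the probability of a deviation $\varepsilon|I|_K/8$ from the mean by $2e^{-c_{\varepsilon,\tau}K}$. A union bound over the intervals and a finite net of points $z$, together with the Lipschitz bound, proves both estimates in this region with $\varepsilon/2$.

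Now let $-u\le\operatorname{Im}z\le\tau$, with $N$ so large that $u\le\tau$. The left inequality in Eq. (C3) still holds for all $k$. This proves the upper bound once $\chi(\tau)$ is small.

The right inequality in Eq. (C3) still holds when $\mu_k\ge2u$. Applying Eq. (C2) to $h(\mu)=(4u-\mu)_+$ gives
$$\#\{k:\mu_k<2u\}\le2\,\#\{n\in I:d_n\le4u\}.$$
Off resonance, each of these exceptional eigenvalues contributes at most $C\ln N$ to $\ln|D_I(z_\tau)/D_I(z)|$. Thus
$$\ln\left|\frac{D_I(z_\tau)}{D_I(z)}\right|\le\sum_{n\in I}\ln\Big(1+\frac{4\tau}{d_n}\Big)+C\ln N\cdot\#\{n\in I:d_n\le4u\}.$$
By Chernoff bounds, the right side is at most $(2\chi(\tau)+Cu\ln N)|I|_K$ for all $I$, except with probability $CN^2e^{-c_\tau uK}$. Since $u\ln N\to0$, choosing $\tau$ small completes the proof. ∎

The next lemma is an estimate of Wegner type [19].

**Lemma 3.** Fix $I$ and a real number $b$. The probability that $A_I$ has an eigenvalue with $|\operatorname{Re}\lambda-b|\le t$ is at most $CN\sqrt t$. The same holds for $\operatorname{Im}\lambda$.

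*Proof.* Adding $s\in[0,\sqrt t]$ to every $v_n$ changes the joint law by at most $N\sqrt t/W$ in total variation, and it translates the spectrum by $s$. For each realization, the event occurs for a set of $s$ of measure at most $2Nt$. Averaging over $s$ gives the bound. For imaginary parts, shift the $d_n$ instead. ∎

*Proof of Theorem 2.* By Theorem 1, $\Delta_N\le u/2$ with high probability, so $z\in\Omega$ for all $g\in[g_0,g_{\rm th})$. By Lemma 3, with high probability none of the intervals $[n+1,N]$ has an eigenvalue with real part within $N^{-16}$ of the fixed frequency $\omega$. These intervals are then off resonance for every $g$. If $g\le g_\infty-1/N$, they are off resonance for every $\omega$, because $\operatorname{Im}z\ge1/N$. In both cases Lemma 2 and Eq. (2) give Eq. (4). The properties of $L$ were established above. ∎

## Appendix D: Transport at the lasing frequency

The first limit in Theorem 3 follows from Theorems 1 and 2 and the continuity of $L$. For the rest, let $\phi$ be the lasing mode, normalized by $|\phi_m|=\|\phi\|_\infty=1$. The eigenvector obeys the same recursion from the right end as $\psi$, so Eq. (2) gives
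$$\eta_{\rm th}=|\phi_1/\phi_N|^2 .$$

We work on the event of Lemma 2, with $\varepsilon<L_0/100$, and on the event $\Delta_N\le u/2$. We also assume *separation*: eigenvalues belonging to disjoint intervals have imaginary parts more than $N^{-16}$ apart. Disjoint intervals are independent, so by Lemma 3 separation fails with probability at most $N^5\cdot CN^{-7}$. This exclusion of double resonances is a standard device of localization theory [20].

### 1. The profile of the mode

For $I=[b,b']$ and $j\le n$, the resolvent of $A_I$ has the entries
$$G_I(j,n)=G_I(n,j)=\frac{D_{[b,j-1]}D_{[n+1,b']}}{D_I}.$$
Let $I_n=[n-K,n+K]\cap[1,N]$. If $I_n$ is off resonance at $z\in\Omega$, Lemma 2 gives $|G_{I_n}(j,n)|\le e^{-L_0|j-n|+7\varepsilon K}$. Solving for $f_n$ inside $I_n$, we obtain for every vector $f$
$$|f_n|\le e^{7\varepsilon K}\|(z-A)f\|_1+e^{-L_0K/2}\|f\|_\infty . \tag{D1}$$

Apply this to $f=\phi$ and $z=\lambda_*$. Since $|\phi_m|=1$, the interval $I_m$ must have an eigenvalue within $N^{-22}$ of $\lambda_*$. By separation, every interval disjoint from $I_m$ is off resonance at $\lambda_*$. Equation (D1) then yields
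$$|\phi_n|\le e^{-L_0K/2}\quad\text{for }|n-m|>2K. \tag{D2}$$

Suppose $m>K+2$. For $n=m-K-1$ and $n=m-K$, Lemma 2 gives
$$|\phi_n/\phi_1|=|D_{[1,n-1]}(\lambda_*)|=e^{mL(\lambda_*)+O(\varepsilon N)}.$$
The larger of these two amplitudes $|\phi_n|$ lies in $[e^{-CK},1]$, because the recursion has bounded coefficients. Hence
$$\ln|\phi_1|=-mL(\lambda_*)+O(\varepsilon N).$$
For $m\le K+2$ the same estimate follows directly from the recursion. Treating the right end likewise gives
$$\ln\eta_{\rm th}=2(N-2m)L(\lambda_*)+O(\varepsilon N).$$
By Theorem 1, $L(\lambda_*)\to L_*$ in probability. Since $\varepsilon$ is arbitrary, the second limit in Theorem 3 follows.

### 2. The position of the mode

Take $\ell=\ell_-$ from the proof of Theorem 1. By Eq. (A2), the center $\hat m$ of Appendix A satisfies $|\phi_{\hat m}|^2\ge1/(N(2R+2))$. Equation (D2) then forces $|\hat m-m|\le2K$. By Eq. (A7), the probability that $m$ lies within $10K$ of any prescribed site is at most
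$$CKe^{-S(\ell_-)+C\ell_-\ln\ell_-}+o(1)=N^{-3/4+o(1)}+o(1).$$

Fix $\alpha\in(0,1)$ and put $s=\lfloor\alpha N\rfloor$. Build an array $A'$ from the cyclically shifted disorder $\epsilon'_n=\epsilon_{n+s\bmod N}$. It has the same law as $A$, and we may assume the same high-probability events for it. Let $m'$ and $\Delta_N'$ be its counterparts of $m$ and $\Delta_N$. With high probability, $m$ is more than $10K$ from $1,s,N$, and $m'$ is more than $10K$ from $1,N-s,N$.

Truncate $\phi$ to $|n-m|\le3K$ and move it to the corresponding sites of $A'$. By Eq. (D2), the resulting vector $f$ satisfies
$$\|f\|_\infty=1,\qquad\|(\lambda_*-A')f\|_1\le4e^{-L_0K/2}.$$

Suppose that $A'$ has no eigenvalue within $\theta=N^{-17}$ of $\lambda_*$. Its intervals have at most $N^3$ eigenvalues in total. There is therefore a circle around $\lambda_*$, with radius in $(\theta/4,\theta/2)$, on which all intervals of $A'$ are off resonance. Applying Eq. (D1) to the columns of $(z-A')^{-1}$ bounds all its entries by $2e^{7\varepsilon K}$ on this circle. By the maximum principle, the same bound holds at $\lambda_*$. This gives
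$$1=\|f\|_\infty\le8e^{7\varepsilon K-L_0K/2},$$
which is false for large $N$. Thus $\Delta_N'\le\Delta_N+\theta$. Exchanging the two arrays gives $|\Delta_N-\Delta_N'|\le\theta$.

The interval of radius $K$ around $m'$ in $A'$ is also a port-free interval of $A$. This interval and $I_m$ have eigenvalues whose imaginary parts differ by at most $\theta+2N^{-22}<N^{-16}$. By separation they must overlap. Hence, with high probability,
$$m'+s\equiv m+O(K)\pmod N .$$
Since $m'$ and $m$ have the same law, every integer $j\ne0$ satisfies
$$\big(1-e^{2\pi ij\alpha}\big)\,\mathbb E\,e^{2\pi ijm/N}\to0 .$$
Choosing $\alpha=1/(2|j|)$ shows that all nonzero Fourier coefficients of $m/N$ tend to zero. Therefore $m/N$ is asymptotically uniform. ∎
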